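\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks,colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{Ass}{Assumptions}
\renewcommand{\theAss}{A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\hTR}{\widehat{\mathrm{TR}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Weyl Formula on Manifolds with Cylindrical Ends]
{Wave Packets and Weyl Formula for\\ Operators on Manifolds with Cylindrical Ends}
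\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weyl formula, $SG$-calculus, wave packets, manifold with cylindrical ends,
Wodzicki Residue}
\subjclass[2020]{Primary: 58J50; Secondary: 35P20, 58J40, 58J42}

\begin{document}

\begin{abstract}
We give a short proof of the Weyl formula of Battisti and Coriasco for a positive
selfadjoint elliptic operator $A\in L^{m_1,m_2}_\cl$, on $\R^n$ or on a manifold with
cylindrical ends. It includes the second term in the case $m_1=m_2$, the power saving in
the remainder, and the expression of the constants through the Wodzicki Residue. The
counting function is compared with an explicit volume by applying Chebyshev's inequality
to the spectral measures of wave packets. No symbolic construction of complex powers,
heat or wave parametrix, or Tauberian theorem is needed.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a direct proof of the Weyl formula obtained by U.~Battisti and
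S.~Coriasco \cite[Theorem 3.5]{BC} for elliptic $SG$-classical operators on $\R^n$ and on
manifolds with cylindrical ends. From the pseudodifferential theory it takes only the
composition rule and the immediate consequences of the existence of a parametrix.

We recall the setting. Write $\jb{x}=(1+|x|^2)^{1/2}$. A smooth function $a$ on $\R^{2n}$
lies in $SG^{m_1,m_2}(\R^n)$ when
\begin{equation}\label{eq:SG}
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|
\le C_{\alpha\beta}\jb{\xi}^{m_1-|\alpha|}\jb{x}^{m_2-|\beta|}
\end{equation}
for all $\alpha,\beta$. The associated operator is
\[
\Op(a)u(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}a(x,\xi)\hat u(\xi)\,d\xi,
\qquad \hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx .
\]
This calculus goes back to C.~Parenti \cite{PA} and H.O.~Cordes \cite{CO}, and
E.~Schrohe \cite{SC} carried it over to a class of non-compact manifolds containing those
with cylindrical ends. A positive selfadjoint elliptic operator $A$ with orders
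$m_1,m_2>0$ has discrete spectrum. We denote by $N_A(\lambda)$ the number of its
eigenvalues not exceeding $\lambda$, counted with multiplicity. The theorem of \cite{BC}
states that, for classical $A$ of integer orders, some $\delta>0$ and $\lambda\to+\infty$,
\begin{equation}\label{eq:weyl}
N_A(\lambda)=
\begin{cases}
C_0^1\lambda^{\frac nm}\log\lambda+C_0^2\lambda^{\frac nm}+O(\lambda^{\frac nm-\delta})
 &\text{for } m_1=m_2=m,\\
C_1\lambda^{\frac n{m_1}}+O(\lambda^{\frac n{m_1}-\delta})&\text{for } m_1<m_2,\\
C_2\lambda^{\frac n{m_2}}+O(\lambda^{\frac n{m_2}-\delta})&\text{for } m_1>m_2.
\end{cases}
\end{equation}
The constants are given by the Wodzicki Residue $\TR$ and a companion functional
$\hTR_{x,\xi}$, see \eqref{eq:consta}--\eqref{eq:constb} below.

The leading terms in \eqref{eq:weyl} were found by L.~Maniccia and P.~Panarese \cite{MP}
by the heat kernel method. On $\R^n$, F.~Nicola \cite{NI} obtained remainder estimates,
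without the second term for $m_1=m_2$. The proof in \cite{BC} has four stages: the
construction of $A^z$ as a holomorphic family of classical operators \cite{MSS}, the
meromorphic continuation of its trace, an estimate of this trace in vertical strips, and
the Tauberian theorem of J.~Aramaki \cite{AR}. Sharper remainders were later proved by
S.~Coriasco and L.~Maniccia \cite{CM} for $m_1\ne m_2$, and by S.~Coriasco and M.~Doll
\cite{CD} for $m_1=m_2$. Both papers use complex powers and a Fourier integral parametrix
of the wave group. On $\R^n$, the counting function can also be compared with a volume by
the approximate spectral projections of V.N.~Tulovskii and M.A.~Shubin \cite{TS} and
L.~H\"ormander \cite{HO}. That method needs a calculus of $\lambda$-dependent symbols,
with trace norm and positivity estimates uniform in $\lambda$.

In Theorem \ref{thm:main} we prove \eqref{eq:weyl}, with the same constants, for all real
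$m_1,m_2>0$. The idea is the following. To a point $q=(y,\eta)$ of phase space we attach a
plane wave $u_q$ of frequency $\eta$, cut off to a ball around $y$ whose radius is a small
multiple of $\jb y$. By Plancherel's formula, $N_A(\lambda)$ is nearly the integral over
$q$ of the probability that $A\le\lambda$ in the state $u_q$. The mean value theorem gives
the expectations in this state of two fixed operators, $A^{-k}$ and $A^{-2k}$, and hence
shows that $A^{-k}$ has small variance. By Chebyshev's inequality, the probability is then
close to $1$ or to $0$ according as the principal symbol at $q$ is well below or well
above $\lambda$. Since the power of $A$ is negative, the error is integrable over the whole
phase space. What remains is a volume, which we compute in polar coordinates. Each packet
lives in one chart, so the manifold causes no additional difficulty.

The ingredients have a long history. Counting eigenvalues with coherent states goes back to
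F.A.~Berezin \cite{BE}; see \cite{ELSS,GE,FR} for proofs of leading order asymptotics along
these lines, which are the closest in spirit to ours. Wave packets serve as approximate
eigenfunctions of pseudodifferential operators in \cite{CF,RT}, and packets of variable
size on a manifold are used in \cite{FT}. Estimating the dimension of a subspace by
projecting a frame onto it is familiar in time-frequency analysis \cite{RS,HIM}. Our
division of phase space into four regions, a form of Dirichlet's hyperbola method, is the
one used in \cite{BC} to compute residues. The contribution here is the variance argument
for $A^{-k}$, which turns these ingredients into a power-saving estimate for $N_A$ itself.
Our $\delta$ is small, and we do not recover the sharp remainders of \cite{CM,CD}. The zeta
function enters only at the end: its first pole is read off from \eqref{eq:weyl}, and its
further continuation is neither used nor reproved.

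Section \ref{sec:calc} fixes the notation and states the facts we quote. Section
\ref{sec:packets} compares the counting function with a volume. In Section \ref{sec:weyl}
we compute this volume, prove \eqref{eq:weyl} and identify the constants.

\section{\texorpdfstring{$SG$}{SG}-classical operators on manifolds with ends}
\label{sec:calc}

The material of this section is standard, see \cite{ES,MP} and the summary in
\cite[Sections 2 and 3]{CM}. We write $f\asymp g$ when $f/g$ lies between two positive
constants.

A symbol $a\in SG^{m_1,m_2}(\R^n)$ is \emph{classical} if it has compatible asymptotic
expansions in terms homogeneous in $\xi$ and in terms homogeneous in $x$. We need only the
leading terms: $a_\psi$, homogeneous of degree $m_1$ in $\xi$; $a_e$, homogeneous of degree
$m_2$ in $x$; and $a_{\psi e}$, homogeneous in both variables. With
$w=\jb\xi^{m_1}\jb x^{m_2}$, the definition gives
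\begin{equation}\label{eq:cl}
\begin{aligned}
a-a_\psi&=O(w/|\xi|), &\qquad a_e-a_{\psi e}&=O(w/|\xi|),\\
a-a_e&=O(w/|x|), & a_\psi-a_{\psi e}&=O(w/|x|).
\end{aligned}
\end{equation}
Here $|\xi|\ge1$ is understood wherever the index $\psi$ occurs, and $|x|\ge1$ wherever the
index $e$ occurs.

Let $M$ be $\R^n$ or an $n$-dimensional manifold with a cylindrical end. It is covered by
charts $\Omega_1,\dots,\Omega_J$. The \emph{exit chart} $\Omega_J$ has compact complement
and is identified with $\{|x|>r_0\}\subset\R^n$, and the other charts are relatively
compact. If $M=\R^n$, we use the single chart $\Omega_J=\R^n$. We fix a smooth partition of
unity $\varphi_i\ge0$ and smooth functions $\chi_i$ supported in $\Omega_i$, with
$\chi_i=1$ near $\supp\varphi_i$ and $\varphi_J=\chi_J=1$ for large $|x|$. As in \cite{BC},
we write the proofs for one end. With finitely many ends, each has its own exit chart, the
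integrals of $a_e$ and $a_{\psi e}$ below are summed over the ends, and nothing else
changes.

If $A\in L^{m_1,m_2}_\cl(M)$, then $\chi_iA\chi_i$, read in $\Omega_i$ and extended by
zero, equals $\Op(a^i)$ for a classical symbol $a^i\in SG^{m_1,m_2}(\R^n)$. The
\emph{principal symbol} of $A$ is the triple $\sigma(A)=(a_\psi,a_e,a_{\psi e})$. Here
$a_\psi$ is the function on $T^*M\setminus0$ that agrees with $a^i_\psi$ over
$\supp\varphi_i$, while $a_e=a^J_e$ and $a_{\psi e}=a^J_{\psi e}$. If $A$ is
\emph{elliptic}, then
\begin{equation}\label{eq:ell}
|a_\psi|\asymp w,\qquad |a_e|\asymp w,\qquad |a_{\psi e}|\asymp w,
\end{equation}
with the same convention as in \eqref{eq:cl}, the first estimate holding over each
$\supp\varphi_i$.

The space $L^2(M)$ is formed with a smooth positive density which, on the end, is $dx$ or,
more generally, $dx$ times an elliptic classical symbol in $x$. In each chart we multiply
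functions by the square root of the density. The norm then becomes the Lebesgue one.
Operators are conjugated by a multiplication, which changes neither their class nor their
principal symbol.

\begin{Ass}\label{ass}
\begin{enumerate}
\item $A\in L^{m_1,m_2}_\cl(M)$, with real $m_1,m_2>0$;
\item $A$ is elliptic;
\item $A$ is selfadjoint, positive and invertible on $L^2(M)$.
\end{enumerate}
\end{Ass}

\noindent
These conditions are part of the hypotheses of \cite[Theorem 3.5]{BC}. We quote two facts.
\begin{itemize}
\item[i)] The composition of two classical operators is classical. The orders add, and the
principal symbols multiply componentwise.
\item[ii)] Under Assumptions \ref{ass}, $A^{-1}$ belongs to $L^{-m_1,-m_2}_\cl(M)$ and is
compact on $L^2(M)$. Indeed, it differs from a parametrix by an operator with Schwartz
kernel.
\end{itemize}
Consequently $L^2(M)$ has an orthonormal basis $\{e_j\}$ with $Ae_j=\lambda_je_j$ and
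$0<\lambda_j\to+\infty$. Moreover, for every integer $k\ge1$,
\begin{equation}\label{eq:powers}
A^{-k}\in L^{-km_1,-km_2}_\cl(M),\qquad \sigma(A^{-k})=\sigma(A)^{-k}.
\end{equation}
Throughout the paper, $d=n/\min\{m_1,m_2\}$.

\section{Wave packets and the counting function}\label{sec:packets}

Let $Z$ be the disjoint union of the sets $\supp\varphi_i\times\R^n$, each read in its own
chart. We denote its points by $q=(y,\eta)$, leaving the index $i$ implicit, and give it
the measure
\[
dq=(2\pi)^{-n}\varphi_i(y)\,dy\,d\eta .
\]
The construction depends on one large parameter $\tau$, and we set $\rho=\tau^{-1/2}$.
\emph{All the constants below are independent of $\tau$, $q$ and $\lambda$.} We take $\tau$
so large that $|y|>\tau$ occurs only in the exit chart, at points where $\varphi_J=1$.

The box $\{|y|\le\tau,\ |\eta|\le\tau\}\subset Z$ has measure $O(\tau^{2n})$. Its
complement $Z_\tau$ is the union of three regions, and on each we use one component of the
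principal symbol. For $P\in L^{r_1,r_2}_\cl(M)$ with $\sigma(P)=(p_\psi,p_e,p_{\psi e})$,
put
\[
p_\tau=
\begin{cases}
p_\psi&\text{on } D_\psi=\{|y|\le\tau<|\eta|\},\\
p_e&\text{on } D_e=\{|\eta|\le\tau<|y|\},\\
p_{\psi e}&\text{on } D_{\psi e}=\{|y|>\tau,\ |\eta|>\tau\}.
\end{cases}
\]
By \eqref{eq:cl}, the local symbols of $P$ satisfy
\begin{equation}\label{eq:ptau}
p^i(q)=p_\tau(q)+O\big(\tau^{-1}\jb\eta^{r_1}\jb y^{r_2}\big),\qquad q\in Z_\tau .
\end{equation}

\begin{Def}
Fix a real function $g\in C_c^\infty(\R^n)$, supported in the unit ball, with
$\int g^2=1$. For $q=(y,\eta)\in Z$ set $\ell=\rho\jb y$ and, in the chart of $q$,
\[
g_y(x)=\ell^{-n/2}g\Big(\frac{x-y}{\ell}\Big),\qquad u_q(x)=e^{ix\cdot\eta}g_y(x).
\]
\end{Def}

\noindent
For $\tau$ large, $\chi_i=1$ on the support of $u_q$ for every $q\in Z$. Thus $u_q$ is a
unit vector of $L^2(M)$, and $(Pu_q,u_q)=(\Op(p^i)u_q,u_q)$. Our first Lemma says that the
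$u_q$ nearly resolve the identity.

\begin{Lem}\label{lem:frame}
Uniformly in $f\in L^2(M)$,
\[
\int_Z|(f,u_q)|^2\,dq=(1+O(\rho))\|f\|^2 .
\]
\end{Lem}

\begin{proof}
Let $f_i$ be $f$ read in $\Omega_i$ and extended by zero. By Plancherel's formula in
$\eta$, the integral equals
\[
\sum_i\int|f_i(x)|^2G_i(x)\,dx,\qquad G_i(x)=\int\varphi_i(y)\,g_y(x)^2\,dy .
\]
Since $\sum_i\varphi_i=1$ on $M$, it suffices to show that $G_i=\varphi_i+O(\rho)$.
Substituting $y=x-\rho\jb x v$ and writing $b=\jb x/\jb y$, we get
\[
G_i(x)=\int\varphi_i(y)\,b^n g(bv)^2\,dv .
\]
The integrand vanishes unless $|x-y|\le\rho\jb y$, which forces $\jb y\le2\jb x$ and hence
$|v|\le2$. For $|v|\le2$ we have $b=1+O(\rho)$. We also have
$\varphi_i(y)=\varphi_i(x)+O(\rho)$, because $\nabla\varphi_i$ has compact support. The
claim follows from $\int g^2=1$.
\end{proof}

Next we compute expectations in the state $u_q$.

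\begin{Lem}\label{lem:mean}
Let $P\in L^{r_1,r_2}_\cl(M)$ with $r_1,r_2\le0$. Then
\[
(Pu_q,u_q)=p_\tau(q)+O\big(\rho\jb\eta^{r_1}\jb y^{r_2}\big),\qquad q\in Z_\tau .
\]
\end{Lem}

\begin{proof}
Write $p=p^i$ and $\tilde w=\jb\eta^{r_1}\jb y^{r_2}$. We have
$\hat u_q(\xi)=\ell^{n/2}e^{-iy\cdot(\xi-\eta)}\hat g(\ell(\xi-\eta))$. The substitution
$x=y+\ell v$, $\xi=\eta+t/\ell$ therefore gives
\[
(Pu_q,u_q)=(2\pi)^{-n}\iint e^{iv\cdot t}\,p(y+\ell v,\eta+t/\ell)\,g(v)\hat g(t)\,dv\,dt .
\]
With $1$ in place of $p$, the right-hand side equals $\int g^2=1$. So, in view of
\eqref{eq:ptau}, it is enough to prove that
\[
\int_{\R^n}\Delta(t)\,|\hat g(t)|\,dt=O(\rho\tilde w),\qquad
\Delta(t)=\sup_{|v|\le1}\big|p(y+\ell v,\eta+t/\ell)-p(y,\eta)\big| .
\]
Put $R=(\jb y\jb\eta)^{1/2}$. On $Z_\tau$ we have $R\ge\tau^{1/2}=1/\rho$, whence
\[
\frac1\ell=\frac{\jb\eta}{\rho R^2}\le\frac{\jb\eta}{R}.
\]
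If $|t|\le R/2$, then $|\ell v|\le\rho\jb y$ and $|t/\ell|\le\jb\eta|t|/R\le\jb\eta/2$.
Along the segment from $(y,\eta)$ to $(y+\ell v,\eta+t/\ell)$, the weights $\jb x$ and
$\jb\xi$ thus stay within a factor $2$ of $\jb y$ and $\jb\eta$. By \eqref{eq:SG} and the
mean value theorem,
\[
\Delta(t)\le C\tilde w\,(\rho+|t|/R)\le C\rho\tilde w\,(1+|t|),
\]
so this range contributes $O(\rho\tilde w)$. For $|t|>R/2$ we use that $p$ is bounded and
that $\hat g$ decreases rapidly. This range contributes $O(R^{-K})$ for every $K$, which
suffices because $\rho\tilde w\ge R^{-1+2\min\{r_1,r_2\}}$.
\end{proof}

From now on $A$ satisfies Assumptions \ref{ass}, and we write $h=a_\tau$. By
\eqref{eq:ell}, $|h(q)|\asymp\jb\eta^{m_1}\jb y^{m_2}$ on $Z_\tau$.

\begin{Lem}\label{lem:var}
The functions $a_\psi$, $a_e$, $a_{\psi e}$ are positive. For every integer $k\ge1$,
\begin{equation}\label{eq:var}
\sum_j\Big(\frac{h(q)^k}{\lambda_j^k}-1\Big)^2|(e_j,u_q)|^2\le C_k\,\rho,
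\qquad q\in Z_\tau .
\end{equation}
\end{Lem}

\begin{proof}
Lemma \ref{lem:mean} and \eqref{eq:powers} give, for every integer $k\ge1$,
\begin{equation}\label{eq:moment}
h(q)^k\,(A^{-k}u_q,u_q)=1+O(\rho).
\end{equation}
Since $(A^{-1}u_q,u_q)>0$, it follows that $\arg h=O(\rho)$ on $Z_\tau$. By homogeneity,
any given value of $\arg a_\psi$, $\arg a_e$ or $\arg a_{\psi e}$ is attained by $\arg h$
for all large $\tau$. Hence it is zero. Expanding the square and using \eqref{eq:moment}
for $2k$ and for $k$, we find that the sum in \eqref{eq:var} equals
\[
h(q)^{2k}(A^{-2k}u_q,u_q)-2h(q)^k(A^{-k}u_q,u_q)+1=O(\rho).\qedhere
\]
\end{proof}

We can now compare $N_A$ with the volume
\[
V_\tau(\mu)=\int_{\{q\in Z_\tau\colon h(q)\le\mu\}}dq .
\]

\begin{Prop}\label{prop:count}
Fix $s>d$ and put $\eps=\rho^{1/3}=\tau^{-1/6}$. For all $\lambda>0$ and all large $\tau$,
\[
V_\tau\big((1-\eps)\lambda\big)-C\eps\lambda^s
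\le(1+O(\rho))\,N_A(\lambda)
\le V_\tau\big((1+\eps)\lambda\big)+C\eps\lambda^s+C\tau^{2n}.
\]
\end{Prop}

\begin{proof}
Set $F(q)=\sum_{\lambda_j\le\lambda}|(e_j,u_q)|^2$. Then $0\le F\le1$, and Lemma
\ref{lem:frame}, applied to each $e_j$, gives
\[
\int_ZF\,dq=(1+O(\rho))\,N_A(\lambda).
\]
Fix an integer $k\ge s/2$ and let $q\in Z_\tau$. We apply Chebyshev's inequality to
\eqref{eq:var}, whose right-hand side is $C_k\eps^3$.
\begin{itemize}
\item[1)] If $h\le(1-\eps)\lambda$, every $\lambda_j>\lambda$ satisfies
$1-(h/\lambda_j)^k\ge\eps$. Hence $1-F\le C\eps\le C\eps(\lambda/h)^s$.
\item[2)] If $h>(1+\eps)\lambda$, every $\lambda_j\le\lambda$ satisfies
\[
(h/\lambda_j)^k-1\ge(h/\lambda)^k(1-\lambda/h)\ge\tfrac12\eps\,(h/\lambda)^k .
\]
Hence $F\le C\eps(\lambda/h)^{2k}\le C\eps(\lambda/h)^s$.
\end{itemize}
Together with $0\le F\le1$, this shows that, everywhere on $Z_\tau$,
\[
\mathbf 1_{\{h\le(1-\eps)\lambda\}}-C\eps\lambda^sh^{-s}\le F
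\le\mathbf 1_{\{h\le(1+\eps)\lambda\}}+C\eps\lambda^sh^{-s}.
\]
Now integrate. Since $sm_1>n$ and $sm_2>n$, the integral of $h^{-s}$ over $Z_\tau$ is
bounded independently of $\tau$. The box $Z\setminus Z_\tau$ contributes between $0$ and
$C\tau^{2n}$ to $\int_ZF\,dq$.
\end{proof}

\section{Weyl formula and Wodzicki Residue}\label{sec:weyl}

We first introduce the integrals that make up the constants. Let $M_\tau$ be $M$ with the
part $\{|x|>\tau\}$ of the end removed, and put
\begin{align*}
I_\psi(\tau)&=\frac1{(2\pi)^n}\int_{M_\tau}\int_{\Sn}a_\psi(x,\omega)^{-d}\,d\omega\,dx
&&\text{if } m_1\le m_2,\\
I_e(\tau)&=\frac1{(2\pi)^n}\int_{\Sn}\int_{|\xi|\le\tau}a_e(\theta,\xi)^{-d}\,d\xi\,d\theta
&&\text{if } m_1\ge m_2.
\end{align*}
The integral over $M_\tau$ is computed in the charts, with the weights $\varphi_i$. If
$m_1=m_2=m$, we also put
\[
I=\frac1{(2\pi)^n}\iint_{\Sn\times\Sn}a_{\psi e}^{-d}\,d\theta\,d\omega,\qquad
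I_\theta=\frac1{(2\pi)^n}\iint_{\Sn\times\Sn}a_{\psi e}^{-d}\log\big(a_{\psi e}^{-d}\big)
\,d\theta\,d\omega .
\]
In that case $a_{\psi e}^{-d}$ is homogeneous of degree $-n$ in each variable. By
\eqref{eq:cl} and \eqref{eq:ell}, it differs from $a_\psi^{-d}$ by $O(|x|^{-n-1})$ when
$|\xi|=1$ and $|x|$ is large, and from $a_e^{-d}$ by $O(|\xi|^{-n-1})$ when $|x|=1$ and
$|\xi|$ is large. So there are constants $\widehat I_\psi$, $\widehat I_e$ such that
\begin{equation}\label{eq:fp}
I_\psi(\tau)=I\log\tau+\widehat I_\psi+O(\tau^{-1}),\qquad
I_e(\tau)=I\log\tau+\widehat I_e+O(\tau^{-1}).
\end{equation}
If $m_1\ne m_2$, let $\gamma=d\max\{m_1,m_2\}-n>0$. By \eqref{eq:ell}, the relevant
integral now converges as $\tau\to+\infty$, and we denote its limit in the same way:
\begin{equation}\label{eq:conv}
I_\psi(\tau)=\widehat I_\psi+O(\tau^{-\gamma})\ \text{ if } m_1<m_2,\qquad
I_e(\tau)=\widehat I_e+O(\tau^{-\gamma})\ \text{ if } m_1>m_2 .
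\end{equation}
In the respective cases we define
\begin{equation}\label{eq:explicit}
C_0^1=\frac{I}{mn},\qquad
C_0^2=\frac{\widehat I_\psi+\widehat I_e}{n}+\frac{I_\theta-I}{n^2},\qquad
C_1=\frac{\widehat I_\psi}{n},\qquad C_2=\frac{\widehat I_e}{n}.
\end{equation}
Finally, let $W(\lambda)$ be the right-hand side of \eqref{eq:weyl} with these constants
and without the remainder.

\begin{Lem}\label{lem:vol}
There are $\gamma>0$ and $0\le d'<d$ such that, for $\mu\ge1$ and large $\tau$,
\[
V_\tau(\mu)=W(\mu)+O\big(\mu^d\tau^{-\gamma}+\mu^{d'}\tau^{2n}\big).
\]
\end{Lem}

\begin{proof}
Write $V_\tau(\mu)=V_\psi+V_e+V_{\psi e}$, according to the three regions of $Z_\tau$. If
$m_1\le m_2$, so that $d=n/m_1$, polar coordinates in $\xi$ give
\begin{equation}\label{eq:Vpsi}
V_\psi=\frac1{n(2\pi)^n}\int_{M_\tau}\int_{\Sn}\big(\mu^da_\psi^{-d}-\tau^n\big)_+
\,d\omega\,dx=\frac{\mu^d}{n}I_\psi(\tau)+O(\tau^{2n}).
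\end{equation}
If $m_1\ge m_2$, polar coordinates in $x$ give in the same way
\begin{equation}\label{eq:Ve}
V_e=\frac{\mu^d}{n}I_e(\tau)+O(\tau^{2n}).
\end{equation}
\begin{itemize}
\item[1)] $m_1=m_2=m$.\\
On $D_{\psi e}$ we use the variables $\alpha=|x|^n$, $\beta=|\xi|^n$, $\theta=x/|x|$,
$\omega=\xi/|\xi|$. Then $dx\,d\xi=n^{-2}d\alpha\,d\beta\,d\theta\,d\omega$, and the
condition $a_{\psi e}\le\mu$ reads
\[
\alpha\beta\le L,\qquad L=\mu^da_{\psi e}(\theta,\omega)^{-d}.
\]
If $L\ge\tau^{2n}$, the set $\{\alpha,\beta>\tau^n,\ \alpha\beta\le L\}$ has area
$L\log(L/\tau^{2n})-L+\tau^{2n}$. If $L<\tau^{2n}$, the set is empty and this expression is
$O(\tau^{2n})$. Integrating in $\theta$ and $\omega$,
\[
V_{\psi e}=\frac{\mu^d}{n^2}\big(dI\log\mu+I_\theta-2nI\log\tau-I\big)+O(\tau^{2n}).
\]
Add \eqref{eq:Vpsi} and \eqref{eq:Ve}, and insert \eqref{eq:fp}. The terms in $\log\tau$
cancel, and the claim follows with $\gamma=1$ and $d'=0$.
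\item[2)] $m_1<m_2$.\\
The main term comes from \eqref{eq:Vpsi} and \eqref{eq:conv}. Polar coordinates in $\xi$
give
\[
V_{\psi e}\le C\mu^d\int_{|x|>\tau}|x|^{-dm_2}\,dx=O(\mu^d\tau^{-\gamma}).
\]
On $D_e$ we have $|\xi|\le\tau$ and $h\ge c|x|^{m_2}$, so $V_e=O(\mu^{n/m_2}\tau^n)$. The
claim follows with $d'=n/m_2$.
\item[3)] $m_1>m_2$.\\
Now the main term comes from \eqref{eq:Ve} and \eqref{eq:conv}. Polar coordinates in $x$
give $V_{\psi e}=O(\mu^d\tau^{-\gamma})$, and $h\ge c|\xi|^{m_1}$ on $D_\psi$ gives
$V_\psi=O(\mu^{n/m_1}\tau^n)$. The claim follows with $d'=n/m_1$.\qedhere
\end{itemize}
\end{proof}

It remains to recall the functionals of \cite{BC}. Let $B=A^{-d}$, defined by the spectral
theorem, and let $(r_1,r_2)=(-dm_1,-dm_2)$. The zeta function of $B$ is
$\zeta(B,z)=\sum_j\lambda_j^{-dz}$, and $\TR(B)$, $\hTR_{x,\xi}(B)$ are determined by its
polar part at $z=1$:
\begin{equation}\label{eq:laurent}
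\zeta(B,z)=\frac{\TR(B)}{r_1r_2\,(z-1)^2}+\frac{\hTR_{x,\xi}(B)}{z-1}
+\text{a function holomorphic near } z=1 .
\end{equation}
The existence of such an expansion is part of what we prove.

\begin{Thm}\label{thm:main}
Let $M$ be $\R^n$ or a manifold with cylindrical ends, and let $A$ satisfy Assumptions
\ref{ass}. Then \eqref{eq:weyl} holds for some $\delta>0$, with the constants
\eqref{eq:explicit}. Moreover, $\zeta(A^{-d},z)$ continues meromorphically to
$\Re z>1-\delta/d$, its only pole there is the one in \eqref{eq:laurent}, and
\begin{gather}
\label{eq:consta}
C_0^1=\frac1{mn}\TR(A^{-\frac nm}),\qquad
C_0^2=\hTR_{x,\xi}(A^{-\frac nm})-\frac1{n^2}\TR(A^{-\frac nm}),\\
\label{eq:constb}
C_1=\hTR_{x,\xi}(A^{-\frac n{m_1}}),\qquad C_2=\hTR_{x,\xi}(A^{-\frac n{m_2}}).
\end{gather}
\end{Thm}

\begin{proof}
With $\gamma$ and $d'$ as in Lemma \ref{lem:vol}, fix $\kappa>0$ such that
$2n\kappa<d-d'$, and set
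\[
\tau=\lambda^\kappa,\qquad s=d+\frac\kappa{12},\qquad
\delta=\min\Big\{\frac\kappa{12},\ \kappa\gamma,\ d-d'-2n\kappa\Big\}.
\]
Then $\eps=\lambda^{-\kappa/6}$, and all the error terms $\eps\lambda^s$,
$\lambda^d\tau^{-\gamma}$, $\lambda^{d'}\tau^{2n}$ and $\tau^{2n}$ are
$O(\lambda^{d-\delta})$. So is
\[
W\big((1\pm\eps)\lambda\big)-W(\lambda)=O(\eps\lambda^d\log\lambda).
\]
Proposition \ref{prop:count} and Lemma \ref{lem:vol} therefore give
\[
(1+O(\rho))\,N_A(\lambda)=W(\lambda)+O(\lambda^{d-\delta}).
\]
Since $\rho=\lambda^{-\kappa/2}$, also $\rho W(\lambda)=O(\lambda^{d-\delta})$, and
\eqref{eq:weyl} follows.

To identify the constants, write $W(\lambda)=c_1\lambda^d\log\lambda+c_0\lambda^d$. For
$\Re z>1$,
\[
\zeta(B,z)=z\int_0^\infty N_A(t^{1/d})\,t^{-z-1}\,dt .
\]
The function $N_A(t^{1/d})$ vanishes near $t=0$, and for $t\ge1$ it equals
$\frac{c_1}{d}\,t\log t+c_0t+O(t^{1-\delta/d})$. Hence, modulo functions holomorphic in
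$\Re z>1-\delta/d$,
\[
\zeta(B,z)\equiv z\Big(\frac{c_1/d}{(z-1)^2}+\frac{c_0}{z-1}\Big)
\equiv\frac{c_1/d}{(z-1)^2}+\frac{c_0+c_1/d}{z-1}.
\]
If $m_1=m_2=m$, then $r_1r_2=n^2$ and $d=n/m$. Thus $\TR(B)=mn\,c_1$ and
$\hTR_{x,\xi}(B)=c_0+\TR(B)/n^2$, which is \eqref{eq:consta}. If $m_1\ne m_2$, then $c_1=0$
and $\hTR_{x,\xi}(B)=c_0$, which is \eqref{eq:constb}.
\end{proof}

\begin{rem}
In \cite{BC} the two functionals are also expressed by integrals of symbols. For $B=A^{-d}$
this description is recovered as well. If $m_1=m_2$, comparing \eqref{eq:explicit} with
\eqref{eq:consta} gives
\[
\TR(B)=I,\qquad
\hTR_{x,\xi}(B)=-\frac{\widehat I_\psi}{r_1}-\frac{\widehat I_e}{r_2}+\frac{I_\theta}{r_1r_2}.
\]
If $m_1<m_2$, only the first term of $\hTR_{x,\xi}(B)$ is present, and if $m_1>m_2$, only
the second. The numbers $I$, $\widehat I_\psi$, $\widehat I_e$ are Nicola's integrals
$\mathrm{Tr}_{\psi,e}$, $\widehat{\mathrm{Tr}}_\psi$, $\widehat{\mathrm{Tr}}_e$, and
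$I_\theta$ is the angular term $\hTR_\theta$ of \cite{BC}, all evaluated on the triple
$\sigma(A)^{-d}$. This triple is the principal symbol of $B$ by \cite{MSS}, a fact which
serves here only to match the notation.
\end{rem}

\end{document}
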